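\documentclass[leqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\paritem}[1]{\smallskip\par\noindent #1\enspace\ignorespaces}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\D}{\mathcal D}
\newcommand{\U}{\mathcal U}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Gerbes, descent and invariants for families of connections]
{Gerbes, descent on the base and invariants for families of connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

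\begin{abstract}
Dupont and Kamber associated characteristic gerbes with connection to
families of principal bundles with connections. We give a short and
elementary proof of their theorem, for arbitrary fibre bundles and with
integral coefficients. Since the cohomology of the fibre vanishes above
its dimension, the characteristic cocycle has a primitive in an acyclic
complex built from a covering of the base alone. The ordinary fibre
integral of this primitive is the required \v Cech--de Rham cocycle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{one}

Quillen's determinant line bundle~\cite{Q} over the moduli of flat
$SU(2)$-bundles on a surface can be obtained from Chern--Simons theory
(see Ramadas--Singer--Weitsman~\cite{RSW}). Dupont and Kamber~\cite{DK}
extended this construction to all degrees, with `$\ell$--gerbes with
connection' in place of line bundles; related results are due to
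Freed~\cite{F}. The purpose of this paper is to simplify the proof of their
main theorem.

We begin with the statement. Throughout, $X$ is a closed oriented manifold
of dimension $m$, and $G$ is a Lie group with finitely many components,
Lie algebra $\g$ and maximal compact subgroup $K$.

\begin{definition}\label{family}
A \emph{family of $G$-bundles with connections} is given by
\paritem{(i)} a smooth bundle $\pi\colon Y\to Z$ with fibre $X$ and
structure group $\operatorname{Diff}^+(X)$;
\paritem{(ii)} a principal $G$-bundle $p\colon E\to Y$;
\paritem{(iii)} connections $A_z$ in the restrictions of $E$ to the fibres
$X_z=\pi^{-1}(z)$, depending smoothly on $z\in Z$.
\end{definition}

A \emph{global extension} is a connection $B$ in $E$ which restricts to
every $A_z$; a partition of unity produces one. We write $F_B$ for the
curvature of $B$. The power $F_{A_z}^r$ is a $2r$-form with values in the
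symmetric power $S^r\g$, and a hypothesis $F_{A_z}^r=0$ is understood to
include $r\geq1$.

Fix an invariant polynomial $Q\in I^{n+1}(G)$. In \emph{case I} we assume
that $Q$ restricts to zero in $I^{n+1}(K)$. In \emph{case II} we are given
a class $u\in H^{2n+2}(BG,\Z)$ whose real image is the Chern--Weil class of
$Q$. Suppose that $m=2n+1-\ell$ with $0\leq\ell\leq2n+1$. The following are
Theorems~1.2 and~1.3 of \cite{DK}, which together make up Theorem~6.1
there.

\begin{theorem}\label{mainI}
In case {\rm I} the following hold for any family.
\paritem{$(i)$} A global extension $B$ determines a natural class
$[\Lambda_{Y/Z}(Q,B)]$ in $\Omega^\ell(Z)/d\Omega^{\ell-1}(Z)$.
\paritem{$(ii)$} If $F_{A_z}^{n+1-\ell}=0$ for all $z$, the class does not
depend on $B$.
\paritem{$(iii)$} Curvature formula:
$d\Lambda_{Y/Z}(Q,B)=(-1)^{\ell-1}\int_{Y/Z}Q(F_B^{n+1})$.
\paritem{$(iv)$} If $F_{A_z}^{n-\ell}=0$ for all $z$, the class is an
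invariant of the family in $H^\ell(Z,\R)$.
\end{theorem}

\begin{theorem}\label{mainII}
In case {\rm II} the following hold for any family.
\paritem{$(i)$} A global extension $B$ determines a natural class
$[\theta,\omega]\in H_\D^{\ell+1}(Z,\Z)$ of $\ell$--gerbes $\theta$ with
connection $\omega=(\omega^0,\dots,\omega^\ell)$.
\paritem{$(ii)$} If $F_{A_z}^{n+1-\ell}=0$ for all $z$, the class does not
depend on $B$.
\paritem{$(iii)$} Curvature formula:
\[
 d\omega^0=(-1)^{\ell-1}\eps^*\int_{Y/Z}Q(F_B^{n+1}),\qquad
 \delta_*[\theta]=(-1)^{\ell-1}\pi_!(u(E)).
\]
\paritem{$(iv)$} If $F_{A_z}^{n-\ell}=0$ for all $z$, then $d\omega^0=0$
and the class is an invariant of the family in $H^\ell(Z,\R/\Z)$.
\end{theorem}

Here $\pi_!$ is the transfer in integral cohomology, and the notation for
gerbes is recalled in section~\ref{two}. `Natural' refers to maps of
families, that is, $G$-bundle maps $E'\to E$ which preserve the global
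connections and cover a map $Y'\to Y$ over $Z'\to Z$ that is an oriented
diffeomorphism on each fibre.

The substantial step in the known proofs is fibre integration in smooth
Deligne cohomology. In \cite{DK} it is carried out for product bundles,
using simplicial forms, a partition of unity on the fibre and a sum over
shuffles. General bundles are treated by Dupont--Ljungmann~\cite{DL} by
means of prism complexes. Gomi--Terashima~\cite{GT} triangulate the fibre
of a product bundle. Hopkins--Singer~\cite{HS} embed $Y$ in a trivial
bundle and multiply by a differential Thom cocycle.
B\"ar--Becker~\cite{BB} represent cycles by stratifolds and construct a
transfer map on chains, and Harvey--Lawson--Zweck~\cite{HLZ} work with the
de Rham--Federer theory of currents. In the last three approaches a
comparison theorem (see Harvey--Lawson~\cite{HL}) is also needed to arrive
at a gerbe. For later treatments of flat families by differential
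characters, see Castrill\'on L\'opez--Ferreiro P\'erez~\cite{CF} and
Mata~\cite{M}.

We use none of these constructions. Over a contractible open set
$U\subseteq Z$ the manifold $\pi^{-1}U$ has no cohomology above degree $m$.
Starting from the characteristic cocycle, of degree $m+\ell+1$, one can
therefore solve the first $\ell+1$ descent equations for the covering of
$Y$ pulled back from $Z$. What remains is a cochain of closed $m$-forms with
integral periods, and their fibre integrals are integers. Hence the fibre
integral of the solution is a gerbe with connection. This is the whole of
section~\ref{three}. The fibre is never subdivided or embedded, and the
argument is the same for a general bundle as for $X$ a point.

The ingredients are classical. The descent is Weil's~\cite{W}, the complex
of triples in \eqref{K} is that of Hopkins--Singer~\cite{HS}, and
truncation at the fibre dimension is the mechanism behind the topological
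transfer of Borel--Hirzebruch~\cite{BH}. The closest use of this mechanism
known to us is by Aldrovandi--Ramachandran~\cite{AR}, who integrate
$K_2$-gerbes over families of algebraic curves. Section~\ref{four} is the
construction of Chern--Simons~\cite{CnS} and Cheeger--Simons~\cite{CrS},
arranged as in \cite[\S5]{DK}, and the degree count in section~\ref{five}
is also taken from \cite{DK}. We include full proofs of both. Beyond this we
need only de Rham theory, the Chern--Weil formulas and standard facts on
$BG$, which are stated where they are used. Finally,
Proposition~\ref{compare} shows that our invariants are those of \cite{DK}.

\section{Gerbes with connection}\label{two}

This section only fixes notation; see Brylinski~\cite{Br} and
Bott--Tu~\cite{BT} for the background. Let $\U=\{U_i\}$ be a good covering
of $Z$, so that all non-empty intersections $U_{i_0\cdots i_p}$ are
contractible. The \v Cech--de Rham bicomplex is
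\[
 \check\Omega^{p,q}(\U)=\prod_{i_0,\dots,i_p}\Omega^q(U_{i_0\cdots i_p}),
 \qquad D=\check\delta+(-1)^pd .
\]
Its total complex $\check\Omega^*(\U)$ contains the \v Cech complex
$\check C^*(\U,\Z)$ in the row $q=0$. Restriction to the $U_i$ gives a chain
map $\eps^*\colon\Omega^*(Z)\to\check\Omega^{0,*}(\U)$. We use the symbols
$D$ and $\eps^*$ in the same way for all \v Cech bicomplexes below.

\begin{definition}\label{gerbe}
An \emph{$\ell$--gerbe with connection} is an element
$\omega=(\omega^0,\dots,\omega^\ell)$ of $\check\Omega^\ell(\U)$, with
$\omega^\nu\in\check\Omega^{\nu,\ell-\nu}(\U)$, such that
\begin{equation}\label{gerbeeq}
 D\omega=\eps^*F_\omega-\rho,\qquad
 F_\omega\in\Omega^{\ell+1}(Z),\quad \rho\in\check C^{\ell+1}(\U,\Z).
\end{equation}
The underlying gerbe is the cocycle $\theta=-\omega^\ell \bmod\Z$ of smooth
$\R/\Z$-valued functions. Two such $\omega$ are \emph{equivalent} if their
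difference lies in $D\check\Omega^{\ell-1}(\U)+\check C^\ell(\U,\Z)$. The
classes $[\theta,\omega]=[\omega]$ form the \emph{smooth Deligne
cohomology} group $H_\D^{\ell+1}(Z,\Z)$.
\end{definition}

\begin{remarks}\label{gerberem}
\paritem{1.} The two extreme components of \eqref{gerbeeq} read
$d\omega^0=\eps^*F_\omega$ and $\check\delta(-\omega^\ell)=\rho$. Thus
$F_\omega$ is the \emph{curvature}, and $[\rho]\in H^{\ell+1}(Z,\Z)$ is the
\emph{characteristic class} $\delta_*[\theta]$.

\paritem{2.} The inclusion $\check C^*(\U,\R)\subseteq\check\Omega^*(\U)$
is a cohomology isomorphism. Hence the classes with $F_\omega=0$ form the
group $H^\ell(\check\Omega^*(\U)/\check C^*(\U,\Z))=H^\ell(Z,\R/\Z)$. On
this group the Bockstein map is
$[\omega]\mapsto[D\omega]=-\delta_*[\theta]$.

\paritem{3.} A smooth map $g\colon Z'\to Z$ acts by pulling back cochains to
a good covering which refines $g^{-1}\U$. For $g=\mathrm{id}$ this gives
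the usual identification of the groups defined by different coverings.
\end{remarks}

\section{Fibre integration by descent}\label{three}

In this section $m,\ell\geq0$ are arbitrary. We put
$Y_{i_0\cdots i_p}=\pi^{-1}U_{i_0\cdots i_p}$. Each non-empty one of these
sets is homotopy equivalent to $X$. All singular cochains are defined on
smooth simplices.

Let $\pi_*\colon\Omega^{m+k}(Y)\to\Omega^k(Z)$ be integration along the
fibre, with the fibre variables written last. It commutes with $d$ and with
base change, and it is zero on forms of degree less than $m$.

We also write $\pi_*\colon H^{m+k}(Y,\Z)\to H^k(Z,\Z)$ for the
corresponding edge map of the Leray spectral sequence (see
\cite[\S8]{BH}, \cite[\S15]{BT}). Its definition is as follows. Given an
integral cocycle $c$ of degree $m+k$, choose a cocycle cohomologous to
$\eps^*c$ in the bicomplex $\prod C^q(Y_{i_0\cdots i_p},\Z)$ which has no
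components with $q>m$. Its $(k,m)$-component, evaluated on the fundamental
class of the fibre, is a \v Cech cocycle representing $\pi_*[c]$.

In the theorems we follow \cite{DK}, where the fibre variables are written
first. Thus in degree $m+k$ we have
\begin{equation}\label{signs}
 \int_{Y/Z}=(-1)^{mk}\pi_*\quad\text{on forms},\qquad
 \pi_!=(-1)^{mk}\pi_*\quad\text{on integral classes}.
\end{equation}

To treat forms and integral cochains together we use, for a manifold $W$,
the complex
\begin{equation}\label{K}
\begin{gathered}
 \K^q(W)=\Omega^q(W)\oplus C^q(W,\Z)\oplus C^{q-1}(W,\R),\\
 d(\alpha,c,h)=(d\alpha,\ \delta c,\ \alpha-c-\delta h),
\end{gathered}
\end{equation}
where a form is regarded as a real cochain by integration. The projection
$(\alpha,c,h)\mapsto c$ is a surjective chain map. Its kernel is the
mapping cone of $\Omega^*(W)\to C^*(W,\R)$, which is acyclic by de Rham's
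theorem. Therefore
\begin{equation}\label{HK}
 H^q(\K^*(W))\cong H^q(W,\Z).
\end{equation}

Now form the bicomplex
\[
 \K^{p,q}=\prod_{i_0,\dots,i_p}\K^q(Y_{i_0\cdots i_p}),\qquad
 D=\check\delta+(-1)^pd ,
\]
and let $\LL\subseteq\K$ be the sub-bicomplex with
\[
 \LL^{p,q}=\K^{p,q}\ \ (q<m),\qquad
 \LL^{p,m}=\ker(d\colon\K^{p,m}\to\K^{p,m+1}),\qquad
 \LL^{p,q}=0\ \ (q>m).
\]
Integrating the form component defines a map
\[
 I\colon\K^{p,q}\to\check\Omega^{p,q-m}(\U),\qquad
 I(\alpha,c,h)=\pi_*\alpha ,
\]
which commutes with $\check\delta$ and $d$, and hence with $D$.

\begin{lemma}\label{key}
\paritem{$(i)$} The total complex of $\K/\LL$ is acyclic.
\paritem{$(ii)$} $I(\LL)\subseteq\check C^*(\U,\Z)$. More precisely, $I$
vanishes on $\LL^{p,q}$ for $q<m$, and on $\LL^{p,m}$ it is evaluation of
the component $c$ on the fundamental class of the fibre.
\end{lemma}

\begin{proof}
(i) By \eqref{HK}, the complex $\K^*(Y_{i_0\cdots i_p})$ has cohomology
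$H^q(X,\Z)=0$ in degrees $q>m$. So the columns of $\K/\LL$ are exact. In a
total cocycle, the non-zero component with least $p$ is $d$-closed, hence
$d$-exact, and subtracting a total coboundary removes it. After finitely
many such steps nothing is left.

(ii) The case $q<m$ is clear. If $(\alpha,c,h)\in\K^m(Y_{i_0\cdots i_p})$
is closed, then $\alpha=c+\delta h$. The function $\pi_*\alpha$ therefore
has the value $\int_{X_z}\alpha=\langle c,[X_z]\rangle\in\Z$ at $z$. Being
smooth, it is constant on $U_{i_0\cdots i_p}$.
\end{proof}

Let $x=(\alpha,c,h)\in\K^{m+\ell+1}(Y)$ be a cocycle. By
Lemma~\ref{key}~(i) there is an element $\Lambda\in\K$ of total degree
$m+\ell$ with
\begin{equation}\label{descent}
 D\Lambda=\eps^*x-\lambda,\qquad\lambda\in\LL .
\end{equation}

\begin{proposition}\label{push}
The cochain $\omega=I\Lambda$ is an $\ell$--gerbe with connection.
\paritem{$(i)$} Its class $\hat\pi(x)\in H_\D^{\ell+1}(Z,\Z)$ does not
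depend on $\Lambda$ or $\U$. It is additive in $x$ and natural under base
change.
\paritem{$(ii)$} $F_\omega=\pi_*\alpha$ and $\delta_*[\theta]=\pi_*[c]$.
\paritem{$(iii)$} If $x=d(\beta,c',h')$, then
$\hat\pi(x)=[\eps^*\pi_*\beta]$.
\end{proposition}

\begin{proof}
Applying $I$ to \eqref{descent} gives
\[
 D\omega=\eps^*\pi_*\alpha-I\lambda .
\]
By Lemma~\ref{key}~(ii) this is \eqref{gerbeeq}, with $F_\omega=\pi_*\alpha$
and $\rho=I\lambda$. The integral component of \eqref{descent} says that
$\eps^*c$ is cohomologous to the integral component of $\lambda$, which
vanishes for $q>m$. By Lemma~\ref{key}~(ii) and the definition of $\pi_*$
we get $[I\lambda]=\pi_*[c]$. This proves the first assertion and (ii).

Two choices of $\Lambda$ differ by a cocycle of $\K/\LL$, hence by an
element of $D\K+\LL$. Their images under $I$ then differ by an element of
$D\check\Omega^{\ell-1}(\U)+\check C^\ell(\U,\Z)$, so they are equivalent.
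Additivity is clear. Under a base change $g\colon Z'\to Z$, with a good
covering refining $g^{-1}\U$, pull-back commutes with $D$, $\eps^*$ and $I$
and preserves $\LL$. It therefore takes a solution of \eqref{descent} to a
solution. This gives naturality and, for $g=\mathrm{id}$, independence of
the covering.

For (iii), take $\Lambda=\eps^*(\beta,c',h')$ and $\lambda=0$.
\end{proof}

\section{Secondary characteristic classes}\label{four}

Here $E\to Y$ is any principal $G$-bundle over a manifold. For connections
$B_0,B_1$ in $E$, put $B_t=(1-t)B_0+tB_1$ and
\[
 T(B_0,B_1)=(n+1)\int_0^1Q\big((B_1-B_0)\wedge F_{B_t}^n\big)\,dt
 \in\Omega^{2n+1}(Y).
\]
This form is natural, $T(B,B)=0$, and by the transgression formula of
Chern--Weil theory
\begin{equation}\label{trans}
 dT(B_0,B_1)=Q(F_{B_1}^{n+1})-Q(F_{B_0}^{n+1}).
\end{equation}
We also use two standard facts. First, $G/K$ is contractible
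\cite[Ch.~XV]{Ho}, so that every $G$-bundle reduces to $K$ and
$BG\simeq BK$. Second, $H^*(BK,\R)$ vanishes in odd degrees \cite{Bo}. If
$\bar E\to M$ is a $G$-bundle with $\bar E$ $(2n+2)$-connected, then
$M\to BG$ is a cohomology isomorphism in degrees $\leq2n+2$, and so
\begin{equation}\label{odd}
 H^{2n+1}(M,\R)=0 .
\end{equation}

A \emph{model} for a connection $B$ in $E$ consists of a smooth $G$-bundle
$\bar E\to M$ with $\bar E$ $(2n+2)$-connected, a connection $\bar B$ in
$\bar E$, and a bundle map $f\colon E\to\bar E$ with $f^*\bar B=B$. The
induced map $Y\to M$ is also denoted by $f$.

\begin{lemma}\label{model}
Every connection has a model.
\end{lemma}

\begin{proof}
Let $N\geq\max(\dim Y,2n+2)$. Embed $K$ in some $O(s)$, and let $V$ be the
Stiefel manifold of orthonormal $s$-frames in $\R^{s+N+1}$, which is
$N$-connected. The $G$-bundle $E'=V\times_KG$ over $V/K$ has $N$-connected
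total space, since this space fibres over the contractible space
$K\backslash G$ with fibre $V$. By the classification theorem
\cite[\S19]{St} there is a smooth bundle map $f'\colon E\to E'$.

Choose a closed embedding $j\colon Y\to\R^k$, and put $\bar E=E'\times\R^k$
and $f=(f',j\circ p)$. This identifies $E$ with the restriction of $\bar E$
to a closed submanifold of $M=V/K\times\R^k$. Extend $B$ over a tubular
neighbourhood, and then over $M$ by a partition of unity.
\end{proof}

Choose a model for $B$. In case~I the form $Q(F_{\bar B}^{n+1})$ is exact,
by \eqref{trans} applied to $\bar B$ and a connection coming from a
$K$-reduction. In case~II it is cohomologous to any integral cocycle
$\bar c$ representing $u(\bar E)$. So we can choose
\begin{align*}
 &\bar\Lambda\in\Omega^{2n+1}(M)\ \text{ with }\
   d\bar\Lambda=Q(F_{\bar B}^{n+1}) &&\text{in case I},\\
 &\text{a cocycle }\
   \bar x=(Q(F_{\bar B}^{n+1}),\bar c,\bar h)\in\K^{2n+2}(M)
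   &&\text{in case II},
\end{align*}
and we put
\begin{equation}\label{secondary}
 \Lambda(B)=f^*\bar\Lambda,\qquad x(B)=f^*\bar x .
\end{equation}
Then $d\Lambda(B)=Q(F_B^{n+1})$, and $x(B)=(Q(F_B^{n+1}),c,h)$ with
$[c]=u(E)$. The next lemma describes the dependence on $B$ and on all the
choices at once.

\begin{lemma}[Variational formula]\label{variation}
Let $B_0,B_1$ be connections in $E$, possibly equal, and make the above
choices for each of them independently. Then
\begin{align*}
 \Lambda(B_1)-\Lambda(B_0)&\in T(B_0,B_1)+d\Omega^{2n}(Y)
   &&\text{in case {\rm I}},\\
 x(B_1)-x(B_0)&=d\big(T(B_0,B_1),c',h'\big)\ \text{ for some }c',h'
   &&\text{in case {\rm II}}.
\end{align*}
\end{lemma}

\begin{proof}
Let $(\bar E_j,\bar B_j,f_j)$, $j=0,1$, be the two models. With the
diagonal action, $\bar E=\bar E_0\times\bar E_1$ is a $(2n+2)$-connected
principal $G$-bundle, so its base $M$ satisfies \eqref{odd}. Pull back all
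the chosen data to $\bar E$ and $M$ by the two projections, and put
$\bar T=T(\bar B_0,\bar B_1)$. The bundle map $(f_0,f_1)$ pulls $\bar B_j$
back to $B_j$, so it suffices to prove the formulas on $M$.

In case~I the form $\bar\Lambda_1-\bar\Lambda_0-\bar T$ is closed by
\eqref{trans}, and hence exact by \eqref{odd}.

In case~II both $\bar c_0$ and $\bar c_1$ represent $u(\bar E)$, so
$\bar c_1-\bar c_0=\delta c'$ for an integral cochain $c'$. By
\eqref{trans}, the cocycle $\bar x_1-\bar x_0-d(\bar T,c',0)$ has the form
$(0,0,e)$, where $e$ is a real cocycle of degree $2n+1$. By \eqref{odd} we
have $e=-\delta h'$ for some $h'$, that is, $(0,0,e)=d(0,0,h')$.
\end{proof}

\section{Invariants for families of connections}\label{five}

Consider again a family as in Definition~\ref{family}, with
$m=2n+1-\ell$. For a global extension $B$ we define
\begin{equation}\label{inv}
\begin{aligned}
 \Lambda_{Y/Z}(Q,B)&=\pi_*\Lambda(B)&&\text{in case I},\\
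 [\theta,\omega]&=\hat\pi(x(B))&&\text{in case II}.
\end{aligned}
\end{equation}

\begin{theorem}\label{main}
The classes given by \eqref{inv} are well-defined, and they have all the
properties stated in Theorems~$\ref{mainI}$ and~$\ref{mainII}$.
\end{theorem}

\begin{proof}
Apply $\pi_*$, respectively $\hat\pi$, to Lemma~\ref{variation}, using
Proposition~\ref{push}~(iii) in case~II. We find that the classes obtained
from $B_1$ and $B_0$, with any choices, differ by
\begin{equation}\label{diff}
 [\pi_*T(B_0,B_1)],\qquad\text{respectively}\qquad
 [\eps^*\pi_*T(B_0,B_1)].
\end{equation}

\paritem{(i)} Taking $B_0=B_1$ in \eqref{diff} shows independence of the
choices. Given a map of families $g\colon E'\to E$, a model
$(\bar E,\bar B,f)$ for $B$ gives the model $(\bar E,\bar B,f\circ g)$ for
$g^*B$. With this model $\Lambda(g^*B)=g^*\Lambda(B)$ and
$x(g^*B)=g^*x(B)$. Naturality now follows from that of $\pi_*$ and
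$\hat\pi$.

\paritem{(iii)} In case~I we have
$d\pi_*\Lambda(B)=\pi_*Q(F_B^{n+1})$. In case~II,
Proposition~\ref{push}~(ii) gives $F_\omega=\pi_*Q(F_B^{n+1})$ and
$\delta_*[\theta]=\pi_*u(E)$. Since $m+\ell$ is odd, $m\ell$ is even, and
the sign in \eqref{signs} for $k=\ell+1$ is $(-1)^m=(-1)^{\ell-1}$. These
are the stated formulas.

\paritem{(ii) and (iv).} Use local product coordinates on $Y$, with $z^a$
the coordinates of the base, and a local section of $E$. On forms of degree
$m+k$, the map $\pi_*$ only sees the terms with exactly $k$ factors $dz^a$.
Let $B,B_0,B_1$ be extensions of the same family. Then every term of
$B_1-B_0$ contains a factor $dz^a$. Also each of $F_B$ and $F_{B_t}$ is the
sum of the fibrewise curvature $F_A$ and of terms containing a factor
$dz^a$.

Suppose that $F_A^r=0$, and expand $Q(F_B^{n+1})$ and
$Q((B_1-B_0)\wedge F_{B_t}^n)$ multilinearly. In a non-zero term at most
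$r-1$ of the $n+1$ arguments of $Q$ equal $F_A$. So in both expansions
every non-zero term has at least $n+2-r$ factors $dz^a$.

For $r=n+1-\ell$ this bound is $\ell+1$. As $T(B_0,B_1)$ has degree
$m+\ell$, we get $\pi_*T(B_0,B_1)=0$, and (ii) follows from \eqref{diff}.

For $r=n-\ell$ the bound is $\ell+2$. As $Q(F_B^{n+1})$ has degree
$m+\ell+1$, we get $\pi_*Q(F_B^{n+1})=0$. By (iii) and
Remark~\ref{gerberem},~2 the class lies in $H^\ell(Z,\R)$, respectively
$H^\ell(Z,\R/\Z)$. It is independent of $B$ by (ii), because
$F_A^{n-\ell}=0$ implies $F_A^{n+1-\ell}=0$.
\end{proof}

\begin{remarks}
\paritem{1.} In the situation of (iv), Remark~\ref{gerberem},~2 shows that
the Bockstein of $[\theta,\omega]$ is $(-1)^\ell\pi_!(u(E))$. This is the
form in which the formula appears in \cite[Theorem~6.1]{DK}.

\paritem{2.} Adapted connections in foliated bundles of codimension $q$
satisfy $F_{A_z}^{q+1}=0$. For such families (ii) applies when
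$n-\ell\geq q$, and (iv) applies when $n-\ell>q$.
\end{remarks}

The proof is now complete, and it remains to identify the invariants with
the earlier ones. In case~I, formula \eqref{inv} is the definition in
\cite{DK}, since $\pi_*=\int_{Y/Z}$ in degree $2n+1$. In case~II, the
invariant of \cite{DK} is the fibre integral of the Cheeger--Chern--Simons
class $\hat u(B)\in H_\D^{2n+2}(Y,\Z)$. This is the natural class with
curvature $Q(F_B^{n+1})$ and characteristic class $u(E)$.

The following argument is a version of the uniqueness theorem of
B\"ar--Becker~\cite{BB}, using neighbourhoods of small cohomological
dimension as in Simons--Sullivan~\cite{SS}. Its hypotheses hold for the
integration map of \cite[\S4]{DK} and \cite[\S4]{DL}.

\begin{proposition}\label{compare}
Suppose that for all open $W\subseteq Z$ we are given maps
\[
 S_W\colon H_\D^{2n+2}(\pi^{-1}W,\Z)\to H_\D^{\ell+1}(W,\Z)
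\]
which commute with restriction, act as $\pi_*$ on curvature forms, and send
$[\eps^*\beta]$ to $[\eps^*\pi_*\beta]$ for every $(2n+1)$-form $\beta$.
Then $S_Z(\hat u(B))=\hat\pi(x(B))$.
\end{proposition}

\begin{proof}
Write $\hat x$ for the Deligne class which Proposition~\ref{push} assigns
to a cocycle $x$ when the fibre is a point. On the base $M$ of a model, the
classes $\hat{\bar x}$ and $\hat u(\bar B)$ have the same curvature and the
same characteristic class. By Remark~\ref{gerberem},~2 their difference
comes from $H^{2n+1}(M,\R)=0$. Pulling back gives $\hat u(B)=\hat x$ for
$x=x(B)$.

The class $S_Z(\hat x)-\hat\pi(x)$ has zero curvature, so it lies in
$H^\ell(Z,\R/\Z)$. Triangulate $Z$, and let $W$ be an open neighbourhood of
the $\ell$-skeleton which deformation retracts onto it. The restriction
$H^\ell(Z,\R/\Z)\to H^\ell(W,\R/\Z)$ is injective. By the Leray spectral
sequence, $H^{m+\ell+1}(\pi^{-1}W,\Z)=0$. So \eqref{HK} gives
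$x=d(\beta,c',h')$ on $\pi^{-1}W$. By Proposition~\ref{push}~(iii) we have
$\hat x=[\eps^*\beta]$ there, and both $S_Z(\hat x)$ and $\hat\pi(x)$
restrict to $[\eps^*\pi_*\beta]$ on $W$. Hence they are equal.
\end{proof}

\section{Examples}\label{six}

We write out the descent in the two lowest degrees, for
$x=x(B)=(Q(F_B^{n+1}),c,h)$.

\begin{example}
Let $\ell=0$. A solution of \eqref{descent} consists of primitives
$y_i=(\beta_i,c_i,h_i)$ of $x$ on the sets $Y_i$. The last component of the
equation $dy_i=x$ is $\beta_i-c_i-\delta h_i=h$. Hence
\[
 \omega^0_i(z)=\int_{X_z}\beta_i\equiv\langle h,[X_z]\rangle \mod\Z .
\]
These functions patch to the map $Z\to\R/\Z$ which sends $z$ to the
Chern--Simons invariant of $A_z$.
\end{example}

\begin{example}
Let $\ell=1$. Solve $dy_i=x$ on $Y_i$, and then $dy_{ij}=y_j-y_i$ on
$Y_{ij}$. This is possible because the right hand sides are cocycles of
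degrees $m+2$ and $m+1$. Let $\beta_i$ and $\beta_{ij}$ be the form
components of $y_i$ and $y_{ij}$. The resulting Hermitian line bundle with
connection is given by
\[
 \omega^0_i=\pi_*\beta_i,\qquad\theta_{ij}=-\pi_*\beta_{ij}\bmod\Z .
\]
The cocycle condition holds because $\beta_{jk}-\beta_{ik}+\beta_{ij}$ is a
closed $m$-form with integral periods.

For flat $SU(2)$-connections on a surface and $u=c_2$, we have $n=\ell=1$
and $F_{A_z}=0$, so the class does not depend on $B$. By
Proposition~\ref{compare} it is the Quillen $1$--gerbe of \cite[\S7]{DK}.
\end{example}

\end{document}
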